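# A short proof of mixing and equidistribution in strictly convex Hilbert geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhu's theorem on finiteness and mixing of the Sullivan measure, and on equidistribution of orbits and closed geodesics, in strictly convex Hilbert geometries. One change of variables yields both mixing and counting. Non-arithmeticity is a few lines of linear algebra. Finiteness follows from a differential inequality for the Poincaré series.

## 1. Introduction

Let $\Omega\subset\mathbf P(\mathbb R^{n+1})$ be a strictly convex domain with $C^1$ boundary. Let $d$ be its Hilbert metric and $g^t$ the geodesic flow on $S\Omega$. Let $\Gamma\le\operatorname{Aut}(\Omega)$ be discrete and non-elementary, with limit set $\Lambda$. Torsion is allowed. Fix $o\in\Omega$ and put
$$|x|=d(o,x),\qquad |\gamma|=|\gamma o|,\qquad N(t)=\#\{\gamma:|\gamma|\le t\},\qquad Z(\sigma)=\sum_{\gamma\in\Gamma}e^{-\sigma|\gamma|}.$$
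Let $\delta$ be the critical exponent of $Z$.

A primitive closed geodesic $c$ is a periodic orbit of the flow on $S\Omega/\Gamma$. It has a least period $\ell_c$ and carries an invariant probability measure $D_c$. We write $D_x$ for the Dirac mass at a point $x$. Sullivan measures and geometric finiteness are recalled in §3 and §6.

**Theorem** (Zhu [Zh]).

(i) *If $\Gamma$ acts geometrically finitely on $\Omega$, there is a $\Gamma$-equivariant conformal density of dimension $\delta$ whose Sullivan measure is finite.*

*For general $\Gamma$, let $(\mu_x)$ be an equivariant conformal density of dimension $\delta$ with finite Sullivan measure $m_\Gamma$. Then:*

(ii) *The geodesic flow is mixing for $m_\Gamma$.*

(iii) *For all $x,y\in\Omega$, as $t\to\infty$,*
$$\delta\|m_\Gamma\|e^{-\delta t}\sum_{d(x,\gamma y)\le t}D_{\gamma y}\otimes D_{\gamma^{-1}x}\longrightarrow\mu_x\otimes\mu_y\quad\text{in }C(\bar\Omega\times\bar\Omega)^*.$$

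(iv) *As $t\to\infty$, we have $\delta te^{-\delta t}\sum_{\ell_c\le t}D_c\to m_\Gamma/\|m_\Gamma\|$* (a) *in $C_c(S\Omega/\Gamma)^*$, and* (b) *in $C_b(S\Omega/\Gamma)^*$ if $\Gamma$ acts geometrically finitely on $\Omega$.*

### Previous proofs

Zhu follows Crampon's thesis and Dal'bo–Otal–Peigné [DOP] for (i), Babillot [Ba] for (ii), and Roblin's version [Ro] of Margulis's method for (iii) and (iv). Blayac [Bl] and Blayac–Zhu [BZ] extended these arguments to rank-one domains and to a weaker notion of geometric finiteness.

The most streamlined treatment I know is that of Blayac–Canary–Zhu–Zimmer [BCZZ2], for convergence groups. It rests on the shadow lemma and the Hopf–Tsuji–Sullivan dichotomy of [BCZZ1]. It takes non-arithmeticity and a critical exponent gap as hypotheses, and does not treat (iii). Wen [We] obtains finiteness from a gap at infinity, using that dichotomy and Kac's lemma.

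Non-arithmeticity is in general deduced from Benoist's theorem on Zariski dense groups [Be], recently reproved by Oh–Sarkar [OS].

### What is new

The contribution is the proof, which makes three simplifications.

1. **One formula gives (ii), (iii) and (iv)(a).** Proposition 3 expresses the correlations of the flow through the orbit of $o$. It gives $N(t)=O(e^{\delta t})$, it forces weak limits of the flow to be trivial, and it then gives the counting asymptotics.
2. **Non-arithmeticity is linear algebra.** The kernel $e^{-4(\xi|\eta)}$ defined by the Gromov product has finite rank and vanishes exactly on the diagonal. This suffices (Lemma 2).
3. **Finiteness is deduced from counting.** An infinite Sullivan measure would force $N(t)=o(e^{\delta t})$. A differential inequality $-Z'\le MZ^2$ rules this out. The compactness lemma behind that inequality also gives (iv)(b).

The proof uses no shadow lemma, no Hopf–Tsuji–Sullivan dichotomy, no prior ergodicity or conservativity, and no Zariski closures. It also avoids Roblin's approximation by cones, Patterson's auxiliary function, the exclusion of atoms, and the thick–thin decomposition. I do not claim the wider generality of [BZ] or [BCZZ2].

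### Quoted results

Beyond textbook material, we use two facts. Neither concerns measures or counting.

**(T)** [Tu, §2] The limit set of a non-elementary discrete convergence group has no isolated point and lies in every non-empty closed invariant set. The group contains a free group of rank two.

**(H)** [CM, §7], [CLT, Theorem 0.5] Let $P$ be a discrete group of automorphisms of a strictly convex $C^1$ domain $\Omega'$. Suppose $P$ has no hyperbolic element, fixes $\xi\in\partial\Omega'$, and acts cocompactly on $\partial\Omega'\setminus\{\xi\}$. Then a finite-index subgroup of $P$ is projectively conjugate to a parabolic group of isometries of real hyperbolic space.

Fact (H), on which Zhu's proof also depends, is used only in Lemma 8.

## 2. The Gromov product

View $\Omega$ as a bounded subset of an affine hyperplane of $\mathbb R^{n+1}$ not containing $0$. For $\xi\in\partial\Omega$, let $\lambda_\xi$ be the linear form that vanishes on the tangent hyperplane at $\xi$ and has $\lambda_\xi(o)=1$. It depends continuously on $\xi$ and is positive on $\bar\Omega\setminus\{\xi\}$.

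Let $a\ne b$ in $\Omega$ lie on a chord with endpoints $\xi,\eta$, in the order $\xi,a,b,\eta$. Writing $b$ as a convex combination of $a$ and $\eta$, and using the definition of $d$, gives
$$\max_\zeta\frac{\lambda_\zeta(a)}{\lambda_\zeta(b)}=\frac{\lambda_\eta(a)}{\lambda_\eta(b)},\qquad e^{2d(a,b)}=\frac{\lambda_\eta(a)\lambda_\xi(b)}{\lambda_\eta(b)\lambda_\xi(a)}.\tag{1}$$

**Lemma 1.** *The product $(a|b)=\frac12(|a|+|b|-d(a,b))$ extends continuously to a map $\bar\Omega^2\to[0,\infty]$, infinite exactly on the diagonal of $\partial\Omega$. There is a function $\kappa>0$ such that*
$$e^{-4(\xi|\eta)}=\frac{\lambda_\xi(\eta)\lambda_\eta(\xi)}{\kappa(\xi)\kappa(\eta)}\qquad(\xi,\eta\in\partial\Omega).$$

*Proof.* In the notation of (1),
$$e^{-4(a|b)}=\frac{\lambda_\xi(b)\,\lambda_\eta(a)}{\big(e^{2|a|}\lambda_\xi(a)\big)\big(e^{2|b|}\lambda_\eta(b)\big)}.$$
Let $(a,b)\to(a_0,b_0)$ with $a_0\ne b_0$. By strict convexity $\xi$ and $\eta$ converge, and the numerator has a positive limit. So does $e^{2|a|}\lambda_\xi(a)$ if $a_0\in\Omega$.

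If $a_0\in\partial\Omega$, consider the chord $a'',o,a,a'$. Both $\xi$ and $a'$ tend to $a_0$, and (1) gives
$$e^{2|a|}=\frac{\lambda_{a''}(a)}{\lambda_{a'}(a)},\qquad 1\le\frac{\lambda_\xi(a)}{\lambda_{a'}(a)}\le\frac{\lambda_\xi(b)}{\lambda_{a'}(b)}\to1.$$
Hence $e^{2|a|}\lambda_\xi(a)\to\kappa(a_0):=\lambda_{a_0''}(a_0)>0$. The same argument applies to $b$.

Finally let $a,b\to\zeta\in\partial\Omega$. Fix $r$ and take $z\in[o,b]$ with $|z|=r$. Then $(a|b)\ge(a|z)\to r$. So $(a|b)\to\infty$. ∎

For $a\in\bar\Omega$ and $x\in\Omega$, put $\beta_a(x)=|x|-2(a|x)$. This is the continuous extension of $d(a,x)-d(a,o)$, so it is 1-Lipschitz in $x$. The following identities are immediate in $\Omega$ and extend by continuity:
$$\beta_{\gamma a}(\gamma x)=\beta_a(x)-\beta_a(\gamma^{-1}o),\tag{2}$$
$$(\gamma a|\gamma o)+(a|\gamma^{-1}o)=|\gamma|,\tag{3}$$
$$\beta_a(x)+\beta_b(x)=-2(a|b)\quad\text{for }x\in[a,b]\cap\Omega.\tag{4}$$

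Write $a\approx b$ when the Euclidean distance between two varying points tends to $0$. By compactness, $(a|b)\to\infty$ implies $a\approx b$. So (3) gives:

**(C)** *As $\gamma\to\infty$, we have $\gamma a\approx\gamma o$ uniformly over those $a\in\bar\Omega$ for which $(a|\gamma^{-1}o)$ stays bounded. This applies in particular if $a$ stays away from $\gamma^{-1}o$.*

Thus $\Gamma$ is a convergence group on $\bar\Omega$ and (T) applies. The free subgroup shows that $\delta>0$.

Give $\mathbb R^{n+1}$ the norm $\max_\zeta|\lambda_\zeta|$, and lift $\gamma$ to a matrix of determinant $\pm1$ preserving the cone over $\Omega$. Since $\lambda_\zeta\circ\gamma=\lambda_\zeta(\gamma o)\lambda_{\gamma^{-1}\zeta}$, we have $\|\gamma\|=\max_\zeta\lambda_\zeta(\gamma o)$ and $\|\gamma^{-1}\|=1/\min_\zeta\lambda_\zeta(\gamma o)$. By (1),
$$e^{2|\gamma|}=\|\gamma\|\,\|\gamma^{-1}\|.\tag{5}$$
So the matrices with $|\gamma|\le t$ lie in a ball of radius $e^{2t}$. By discreteness they are separated by a constant times $e^{-2t}$. Hence $\delta<\infty$.

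**Lemma 2** (non-arithmeticity). *The cross-ratios*
$$[\xi,\xi';\eta,\eta']=(\xi|\eta)+(\xi'|\eta')-(\xi|\eta')-(\xi'|\eta),$$
*for points of $\Lambda$ with $\{\xi,\xi'\}\cap\{\eta,\eta'\}=\emptyset$, generate a dense subgroup of $\mathbb R$.*

*Proof.* Let $T_\xi$ be the endomorphism $v\mapsto\lambda_\xi(v)\xi/\kappa(\xi)$. By Lemma 1,
$$K(\xi,\eta):=e^{-4(\xi|\eta)}=\operatorname{tr}(T_\xi T_\eta).$$
Choose a non-empty open $O\subset\Lambda$ for which the span of $\{T_\xi:\xi\in O\}$ has the least dimension. Every non-empty open subset of $O$ gives the same span. By (T) there are distinct $\xi_0,\eta_0\in O$.

Suppose the cross-ratios lie in a discrete subgroup. By continuity, $[\xi,\xi_0;\eta,\eta_0]=0$ for $\xi$ near $\xi_0$ and $\eta$ near $\eta_0$. That is,
$$K(\xi,\eta)K(\xi_0,\eta_0)=K(\xi,\eta_0)K(\xi_0,\eta).$$
Both sides are bilinear in $(T_\xi,T_\eta)$, so the identity holds for all $\xi,\eta\in O$. At $(\xi,\eta)=(\eta_0,\xi_0)$, the left side is positive and the right side is zero, a contradiction. ∎

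## 3. The correlation formula

An equivariant conformal density of dimension $\delta$ amounts to a non-zero finite measure $\mu=\mu_o$ on $\partial\Omega$ satisfying
$$\mu(\gamma E)=\int_Ee^{-\delta\beta_a(\gamma^{-1}o)}\,d\mu(a).\tag{6}$$
The other measures are $d\mu_x(a)=e^{-\delta\beta_a(x)}d\mu(a)$. By (T), $\operatorname{supp}\mu\supset\Lambda$.

Write $v\in S\Omega$ as $(\xi,\eta,s)$, where $\xi,\eta$ are its backward and forward endpoints and $s=-\beta_\eta(x)$ at its footpoint $x$. Then $g^t$ adds $t$ to $s$. By (4), reversal of direction is
$$\iota(\xi,\eta,s)=(\eta,\xi,2(\xi|\eta)-s).$$
The Sullivan measure
$$dm=e^{2\delta(\xi|\eta)}\,d\mu(\xi)\,d\mu(\eta)\,ds$$
is invariant under $g^t$ and $\iota$. It is $\Gamma$-invariant by (2), (4) and (6). Its quotient $m_\Gamma$ is defined by $m_\Gamma(\bar f)=m(f)$, where $\bar f=\sum_\gamma f\circ\gamma$. Every function in $C_c(S\Omega/\Gamma)$ has the form $\bar f$ with $f\in C_c(S\Omega)$.

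**In §§3–5 we allow $m_\Gamma$ to be infinite, with $1/\infty=0$.** On the real space $L^2(m_\Gamma)$, put $U_t\Phi=\Phi\circ g^t$ and $J\Phi=\Phi\circ\iota$.

We let the forward endpoint range over $\bar\Omega$. That is, we regard $S\Omega$ as a closed subset of
$$Y=\{(\xi,a,s)\in\partial\Omega\times\bar\Omega\times\mathbb R:\xi\ne a\}.$$
Define $R:C_c(Y)\to C_c(\bar\Omega\times\mathbb R)$ by
$$Rf(a,s)=\int f(\xi,a,s)\,e^{2\delta(\xi|a)}\,d\mu(\xi),\qquad\text{so that}\quad m(f)=\iint Rf\,d\mu\,ds.$$
Since $\mu$ is not a point mass, there is a continuous $\chi(\xi,a)\ge0$, vanishing near $\xi=a$, with $\int\chi(\xi,a)e^{2\delta(\xi|a)}d\mu(\xi)=1$ for all $a$. Then $R(\chi\phi)=\phi$, so $R$ is onto.

Finally, define functions and measures on $\bar\Omega^2\times\mathbb R$ by
$$(\phi*\psi)(a,a',r)=\int\phi(a,s)\psi(a',r-s)\,ds,\qquad \nu_t=\sum_\gamma e^{-\delta|\gamma|}D_{(\gamma o,\ \gamma^{-1}o,\ |\gamma|-t)}.$$

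**Proposition 3.** *We have $N(t)=O(e^{\delta t})$. For $f,h\in C_c(Y)$, as $t\to+\infty$,*
$$\langle\bar f,U_tJ\bar h\rangle=\nu_t(Rf*Rh)+o(1).\tag{7}$$

*Proof.* The left side is $\sum_\gamma I_\gamma$, where
$$I_\gamma=\int f(v)h(w)\,dm(v),\qquad w=\iota\gamma^{-1}g^tv.$$
Write $v=(\xi,\gamma\xi',s)$, and let $z$ be the footpoint of $g^tv$. Then $w=(\xi',\gamma^{-1}\xi,s')$, where by (2) and (4)
$$s'=\beta_\xi(\gamma o)-\beta_\xi(z)=|\gamma|-t-s+2(\xi|\gamma\xi')-2(\xi|\gamma o).$$
By (6),
$$e^{\delta|\gamma|}I_\gamma=\iiint f(\xi,\gamma\xi',s)\,h(\xi',\gamma^{-1}\xi,s')\,e^{2\delta(\xi|\gamma\xi')+2\delta(\xi'|\gamma^{-1}o)}\,d\mu(\xi)\,d\mu(\xi')\,ds.$$
If we replace $\gamma\xi'$ by $\gamma o$ and $\gamma^{-1}\xi$ by $\gamma^{-1}o$ throughout, including in $s'$, the integral becomes exactly $(Rf*Rh)(\gamma o,\gamma^{-1}o,|\gamma|-t)$.

Both the old and the new integrand vanish unless
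$$|s|,\quad \big||\gamma|-t\big|,\quad(\xi|\gamma o),\quad(\xi'|\gamma^{-1}o)\ \le\ C,\tag{8}$$
where $C$ depends only on $f$ and $h$. For the new integrand this is compactness of the supports. For the old one, the footpoint of $v$ is within bounded distance of $o$, and $z$ is within bounded distance of $\gamma o$. So $|\gamma|$ and $\beta_\xi(\gamma o)$ are both $t+O(1)$, which bounds $(\xi|\gamma o)$. The last bound is symmetric, since $v=\iota\gamma g^tw$.

On the region (8), property (C) gives $\gamma\xi'\approx\gamma o$ and $\gamma^{-1}\xi\approx\gamma^{-1}o$ uniformly as $t\to\infty$. The functions $f$, $h$ and $e^{-(\cdot|\cdot)}$ are uniformly continuous. Therefore, uniformly in $\gamma$,
$$e^{\delta|\gamma|}I_\gamma=(Rf*Rh)(\gamma o,\gamma^{-1}o,|\gamma|-t)+o(1)\,\mathbf 1_{||\gamma|-t|\le C}.\tag{9}$$

First take $f=h\ge0$ with $Rf*Rf\ge2$ wherever $|r|\le1$. For large $t$, (9) gives
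$$\sum_{||\gamma|-t|\le1}e^{-\delta|\gamma|}\le\sum_\gamma I_\gamma\le\|\bar f\|_2^2.$$
Hence $N(t)=O(e^{\delta t})$. With this bound, for any $f,h$, multiplying (9) by $e^{-\delta|\gamma|}$ and summing gives (7). ∎

## 4. Mixing

The use of weak limits and cross-ratios goes back to Babillot [Ba] and Coudène [Co]. Here (7) supplies the invariance of the limits.

**Proposition 4.** *As $t\to\pm\infty$, $U_t$ converges weakly to the orthogonal projection onto the constants in $L^2(m_\Gamma)$. This projection is $0$ if $m_\Gamma$ is infinite. In particular, (ii) holds.*

*Proof.* By taking adjoints and using weak compactness, it suffices to identify any weak limit $Q$ of $U_{t_j}$ with $t_j\to+\infty$. Its adjoint is $Q^*=\lim U_{-t_j}=JQJ$. Since $Q$ commutes with every $U_t$, it commutes with $Q^*$.

Let $\Phi$ be in the range of $Q$, lifted to $S\Omega$. By (7), $\int f\Phi\,dm=0$ whenever $Rf=0$. Apply this to $f-\chi Rf$. By Fubini,
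$$\int f\Phi\,dm=\int f(\xi,\eta,s)A_\eta(s)\,dm,\qquad A_\eta(s):=\int\chi(\xi,\eta)\Phi(\xi,\eta,s)e^{2\delta(\xi|\eta)}d\mu(\xi).$$
Thus $\Phi(\xi,\eta,s)=A_\eta(s)$ almost everywhere.

Now let $\Phi=Q^*Q\Psi$ with $\Psi\in L^2(m_\Gamma)$. Both $\Phi=QQ^*\Psi$ and $J\Phi=QJQ\Psi$ lie in the range of $Q$. So there are $A_\eta,B_\xi\in L^1_{\rm loc}(\mathbb R)$ with
$$\Phi(\xi,\eta,s)=A_\eta(s)=B_\xi\big(2(\xi|\eta)-s\big)\quad\text{almost everywhere}.$$
By Fubini there is a set $G$ of full $\mu$-measure such that, for $\eta,\eta'\in G$,
$$A_\eta\big(\cdot+2(\xi|\eta)\big)=A_{\eta'}\big(\cdot+2(\xi|\eta')\big)$$
for almost every $\xi\notin\{\eta,\eta'\}$. Translation is continuous in $L^1_{\rm loc}$, so this holds for every $\xi\in\Lambda\setminus\{\eta,\eta'\}$.

The functions $A_\eta$, $\eta\in G$, are therefore translates of one another and share a closed group of periods. Comparing two values $\xi,\xi'$ shows that this group contains $2[\xi,\xi';\eta,\eta']$. Since $\bar G\supset\Lambda$, Lemma 2 shows that the group is $\mathbb R$. So $\Phi$ is constant.

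If $\Psi$ is orthogonal to the constants in $L^2$, then $\|Q\Psi\|^2=\langle Q^*Q\Psi,\Psi\rangle=0$. Also $Q$ fixes those constants. Hence $Q$ is the stated projection. ∎

## 5. Counting

**Proposition 5.** *Let $\phi,u\in C(\bar\Omega^2)$. Suppose that real numbers $\phi_\gamma,L_\gamma$ satisfy, as $\gamma\to\infty$,*
$$\phi_\gamma=\phi(\gamma o,\gamma^{-1}o)+o(1),\qquad L_\gamma=|\gamma|+u(\gamma o,\gamma^{-1}o)+o(1).$$
*Then*
$$\delta e^{-\delta t}\sum_{L_\gamma\le t}\phi_\gamma\longrightarrow\frac1{\|m_\Gamma\|}\iint\phi\,e^{-\delta u}\,d\mu\,d\mu.$$
*In particular, $N(t)=o(e^{\delta t})$ if $m_\Gamma$ is infinite.*

*Proof.* Put $\nu=\|m_\Gamma\|^{-1}\mu\otimes\mu\otimes dr$. Propositions 3 and 4 give $\nu_t(Rf*Rh)\to\nu(Rf*Rh)$.

Since $R$ is onto, linear combinations of the functions $Rf*Rh$ approximate any element of $C_c(\bar\Omega^2\times\mathbb R)$ uniformly, with supports in a fixed compact set. (Use Stone–Weierstrass and an approximate identity.) Since $N(t)=O(e^{\delta t})$, the masses $\nu_t(\bar\Omega^2\times[r,r+1])$ are bounded uniformly in $t$ and $r$. Hence $\nu_t\to\nu$ on $C_c$.

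Without the $o(1)$ terms, the quantity to be computed is the $\nu_t$-integral of $\delta e^{\delta r}\phi\,\mathbf 1_{r\le-u}$. This function is continuous $\nu$-almost everywhere, and its tail at $r=-\infty$ contributes uniformly little. So its $\nu_t$-integral tends to its $\nu$-integral, which is the claimed limit.

It remains to restore the errors. Finitely many $\gamma$ do not affect the limit. The error in $\phi_\gamma$ is negligible because $N(t)=O(e^{\delta t})$. For the error in $L_\gamma$, reduce to $\phi\ge0$ and compare with $u\pm\varepsilon$. ∎

**Proof of (iii).** By (C), $\gamma y\approx\gamma o$ and $\gamma^{-1}x\approx\gamma^{-1}o$. Also
$$d(x,\gamma y)=|\gamma|+\beta_{\gamma y}(x)+\beta_{\gamma^{-1}o}(y).$$
Apply Proposition 5 with $\phi_\gamma=\phi(\gamma y,\gamma^{-1}x)$, $L_\gamma=d(x,\gamma y)$ and $u(a,a')=\beta_a(x)+\beta_{a'}(y)$. ∎

**Proof of (iv)(a).** Call $\gamma$ *hyperbolic* if it translates an oriented line $(\gamma^-,\gamma^+)$, its axis, by some $\ell(\gamma)>0$. In that case (2) and (3) give
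$$\ell(\gamma)=|\gamma|-2(\gamma^+|\gamma^{-1}o),\qquad(\gamma^\pm|\gamma^{\pm1}o)=\tfrac12\big(|\gamma|+\ell(\gamma)\big).\tag{10}$$
So $\gamma^\pm\approx\gamma^{\pm1}o$ as $\gamma\to\infty$. Applied to powers, this also shows that the axis is unique.

Conversely, suppose $(\gamma o,\gamma^{-1}o)\to(\eta,\xi)\in(\partial\Omega)^2$ with $\eta\ne\xi$. By (C), eventually $\gamma$ maps a small closed disc of $\partial\Omega$ around $\eta$ into itself, and $\gamma^{-1}$ does the same around $\xi$. Brouwer's theorem gives fixed points $\gamma^+$ and $\gamma^-$ in these discs. The line joining them is translated by $|\gamma|-2(\gamma^+|\gamma^{-1}o)$, which is eventually positive. So for non-hyperbolic $\gamma$, the pairs $(\gamma o,\gamma^{-1}o)$ accumulate only on the diagonal of $\partial\Omega$.

Let $f\in C_c(S\Omega)$. The function $\phi(\eta,\xi)=\int f(\xi,\eta,s)\,ds$ on $(\partial\Omega)^2$ vanishes where $(\xi|\eta)\ge M$, for some $M$. Extend it continuously to $\bar\Omega^2$ and put $u=-2\min\{(\cdot|\cdot),M\}$.

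Let $\phi_\gamma=\phi(\gamma^+,\gamma^-)$ for hyperbolic $\gamma$, and $\phi_\gamma=0$ otherwise. Let $L_\gamma=\ell(\gamma)$ if $\phi_\gamma\ne0$, and $L_\gamma=|\gamma|+u(\gamma o,\gamma^{-1}o)$ otherwise. By the observations above, Proposition 5 applies and gives
$$\delta e^{-\delta t}\sum_{\substack{\gamma\text{ hyperbolic}\\ \ell(\gamma)\le t}}\int_{\operatorname{axis}\gamma}f\longrightarrow\frac{m(f)}{\|m_\Gamma\|}.\tag{11}$$

The left side of (11) equals $\mathcal M_t(\bar f)$, where
$$\mathcal M_t=\delta e^{-\delta t}\sum_c\lfloor t/\ell_c\rfloor\,\ell_c\,D_c.$$
Indeed, the stabiliser of an oriented lift of $c$ acts on it by the translations $\ell_c\mathbb Z$, with a kernel of some finite order $k$. So each lift is the axis of exactly $k\lfloor t/\ell_c\rfloor$ elements in (11), while $\ell_cD_c(\bar f)=k\sum_{\text{lifts}}\int f$. Thus $\mathcal M_t\to m_\Gamma/\|m_\Gamma\|$ on $C_c$.

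We change weights by Chebyshev's argument. Let $\Phi\ge0$ be any continuous function for which $\mathcal M_t(\Phi)$ has a finite limit. Put
$$\psi(t)=\sum_c\lfloor t/\ell_c\rfloor\ell_cD_c(\Phi),\qquad\pi(t)=\sum_{\ell_c\le t}D_c(\Phi).$$
For $\ell\le t$ we have $\max(\ell,t/2)\le\lfloor t/\ell\rfloor\ell\le t$. Splitting at $\ell_c=\theta t$, with $0<\theta<1$, gives
$$\psi(t)\le t\pi(t)\le\theta^{-1}\big(\psi(t)+2\psi(\theta t)\big).$$
Since $\psi(\theta t)=o(e^{\delta t})$, letting $\theta\to1$ yields
$$\lim\delta te^{-\delta t}\pi(t)=\lim\mathcal M_t(\Phi).\tag{12}$$
This proves (iv)(a). ∎

## 6. Cusps

A point $\xi\in\Lambda$ is *conical* if infinitely many points of $\Gamma o$ lie within a bounded distance of $[o,\xi)$. The lines through $\xi$ that meet $\Omega$ form an affine space $\mathbb A_\xi$, naturally homeomorphic to $\partial\Omega\setminus\{\xi\}$.

From now on $\Gamma$ acts *geometrically finitely on $\Omega$* [CM]. Thus each non-conical $\xi\in\Lambda$ is uniformly bounded parabolic: its stabiliser $\Gamma_\xi$ acts cocompactly on the closed convex hull of $\Lambda\setminus\{\xi\}$ in $\mathbb A_\xi$. In particular, it acts cocompactly on $\Lambda\setminus\{\xi\}$.

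Write $B(x,\rho)$ for closed Hilbert balls, and define the compact sets
$$\mathcal F=\{a\in\bar\Omega:\beta_a(\gamma o)\ge0\text{ for all }\gamma\},\qquad\Xi=\mathcal F\cap\Lambda,\qquad X_\rho=\Lambda\cup\Gamma B(o,\rho).$$
Here $\mathcal F\cap\Omega$ is the Dirichlet domain, so $\Gamma\mathcal F\supset\Omega$. No point of $\Xi$ is conical, because $\beta_\xi\to-\infty$ along $[o,\xi)$.

Points $a\in\mathcal F$ satisfy $(a|\gamma^{-1}o)\le|\gamma|/2$ for all $\gamma$. By (10), no endpoint of an axis lies in $\Gamma\Xi$. By (3),
$$\gamma a\approx\gamma o\quad\text{as }\gamma\to\infty,\text{ uniformly for }a\in\mathcal F.\tag{13}$$

**Lemma 6.** *Let $\xi\in\Xi$ and $P=\Gamma_\xi$.*

(a) *If $z_j\in\mathcal F$ and $z_j\to\xi$, then $p_jz_j\to\xi$ for every sequence $p_j\in P$.*

(b) *The set $\Xi$ is finite.*

(c) *For each $\rho\ge0$, the group $P$ acts cocompactly on $X_\rho\setminus\{\xi\}$.*

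*Proof.* Since $p\xi=\xi$, (13) shows that $p\mathcal F\to\xi$ as $p\to\infty$ in $P$. This gives (a), because every sequence in $P$ has a subsequence that is constant or tends to infinity.

Choose a compact $K$ with $PK=\Lambda\setminus\{\xi\}$. If points $z_j\in\Xi\setminus\{\xi\}$ tended to $\xi$, moving them into $K$ would contradict (a). So $\Xi$ is discrete and compact, which proves (b).

For (c), take a coset $P\gamma$ and choose $\eta\in\Lambda$ at Euclidean distance at least $\frac12\operatorname{diam}\Lambda$ from $\gamma^{-1}\xi$. Then choose the representative $\gamma$ so that $\gamma\eta\in K$. As these representatives tend to infinity, $\gamma^{-1}\xi\approx\gamma^{-1}o$ by (13), and hence $\gamma\eta\approx\gamma o$ by (C). So the union of $K$ and their balls $\gamma B(o,\rho)$ is compact. It misses $\xi$, and its $P$-translates cover $X_\rho\setminus\{\xi\}$. ∎

Put $\mathcal P=\{1\}\cup\bigcup_{\xi\in\Xi}\Gamma_\xi$.

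**Lemma 7** (excursions). *For each $\rho\ge0$ there is $C=C(\rho)$ with the following property. If $a,b\in X_\rho\setminus\Gamma\Xi$ and $z\in[a,b]\cap\Omega$, then there are $\alpha\in\Gamma$ and $p\in\mathcal P$ such that $[a,z]$ meets $B(\alpha o,C)$ and $[z,b]$ meets $B(\alpha po,C)$.*

*Proof.* Suppose $(a_j,z_j,b_j)$ is a counterexample for $C=j$. Translate so that $z_j\in\mathcal F$, and pass to a subsequence on which all three points converge. The limit $\xi$ of $z_j$ lies in $\partial\Omega$, since otherwise $\alpha=p=1$ would work. By strict convexity, $\xi$ is the limit of $a_j$ or of $b_j$. So $\xi\in\Lambda\cap\mathcal F=\Xi$.

By Lemma 6(c), choose $p_j,q_j\in\Gamma_\xi$ such that $p_ja_j$ and $q_jb_j$ stay away from $\xi$. By Lemma 6(a), $p_jz_j$ and $q_jz_j$ tend to $\xi$. The segments $p_j[a_j,z_j]$ and $q_j[z_j,b_j]$ thus have Euclidean length bounded below for large $j$. By strict convexity, their midpoints stay in a compact subset of $\Omega$. So $\alpha=p_j^{-1}$ and $p=p_jq_j^{-1}$ work for large $j$, a contradiction. ∎

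Following Patterson, let $\mu$ be a weak limit, along a sequence $\sigma\downarrow\delta$, of the probability measures
$$Z(\sigma)^{-1}\sum_\gamma e^{-\sigma|\gamma|}D_{\gamma o}$$
on $\bar\Omega$. These satisfy (6) with $\sigma$ in place of $\delta$, so $\mu$ satisfies (6). By (T), its support contains $\Lambda$. We show in §7 that it is carried by $\Lambda$.

**Lemma 8** (gap). *There is $\sigma_0\in(0,\delta)$ with $\sum_{p\in\mathcal P}(1+|p|)e^{-\sigma_0|p|}<\infty$.*

*Proof.* Fix $\xi\in\Xi$ and $P=\Gamma_\xi$. We show that $\sum_Pe^{-\sigma|p|}$ converges at $\sigma=\delta$, and that its set of convergence is open. This suffices, since $\Xi$ is finite.

*Convergence at $\delta$* (as in [DOP]). Take a compact $K\subset\bar\Omega\setminus\{\xi\}$ with $\mu(K)>0$. As $p\to\infty$, we have $p^{\pm1}o\to\xi$ by (13), so $pK\to\xi$ by (C). Hence the sets $pK$ overlap with bounded multiplicity. By (6),
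$$\mu(K)\sum_Pe^{-\delta|p|}\le\sum_P\mu(pK)<\infty.$$

*Openness.* We find a section of $\Omega$ to which (H) applies. For $p\in P$, the numbers $\beta_\xi(p^{\pm1}o)$ are non-negative and, by (2), opposite. So they vanish. If $p$ has infinite order, then
$$|p^{k+1}|-|p^k|=\beta_{p^ko}(p^{-1}o)\to0.$$
Thus $|p^k|=o(k)$ for all $p\in P$. So $p$ is not hyperbolic, and by (5) its eigenvalues all have the same modulus. The eigenvalues of its linear part on $\mathbb A_\xi$ are ratios of these, so they have modulus one.

Let $W$ be the closed convex hull of $\Lambda\setminus\{\xi\}$ in $\mathbb A_\xi$, taken modulo the largest vector space of translations preserving it. Then $W$ contains no line. The group $P$ acts cocompactly on $W$ and preserves Lebesgue measure on its affine hull.

The invariant function $x\mapsto\operatorname{vol}(W\cap(2x-W))$ is locally bounded on $W$, because $W$ contains no line. Hence it is bounded. If $W$ were unbounded, it would contain a half-infinite cylinder, along whose axis this function tends to infinity. So $W$ is compact, and $P$ fixes its centroid.

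The preimage of the centroid is an affine subspace of $\mathbb A_\xi$ on which $P$ acts properly and cocompactly. It has positive dimension, since $\Lambda\setminus\{\xi\}$ is non-compact and so $P$ is infinite. Its lines sweep out a $P$-invariant projective section $\Omega'$ of $\Omega$. The group $P$ acts on $\Omega'$ with finite kernel and satisfies the hypotheses of (H).

By (H) and Bieberbach's theorem, $P$ has a finite-index subgroup $\mathbb Z^r$ whose action is conjugate to one by translations of the upper half-space. Apply (5) both in $\Omega'$ and in hyperbolic space. It gives $e^{|p|}\asymp1+\|\mathbf k\|^2$ for $p=\mathbf k\in\mathbb Z^r$. So the series converges exactly when $\sigma>r/2$. ∎

## 7. Finiteness and tightness

Cutting geodesics to obtain lower bounds on growth is a known device; see Yang [Ya]. The differential form below is modelled on the mean-field bound in percolation [AN].

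**Proof of (i).** Let $C=C(0)$. Apply Lemma 7 to a point $z\in[o,\gamma o]$ at distance at least $C$ from both ends. We obtain a factorisation $\gamma=\alpha p\alpha'$ with
$$p\in\mathcal P,\qquad|\alpha|,|\alpha'|\le|\gamma|,\qquad|\alpha|+|p|+|\alpha'|\le|\gamma|+4C.$$
The points $z$ that give a fixed factorisation lie in an interval of length at most $|p|+2C$. Hence, for $\sigma>0$,
$$(|\gamma|-2C)e^{-\sigma|\gamma|}\le e^{4C\sigma}\sum(|p|+2C)\,e^{-\sigma(|\alpha|+|p|+|\alpha'|)},$$
where the sum runs over these factorisations of $\gamma$.

Put $Z_T(\sigma)=\sum_{|\gamma|\le T}e^{-\sigma|\gamma|}\ge1$. Summing over $|\gamma|\le T$ and using Lemma 8 gives
$$-Z_T'\le MZ_T^2\quad\text{on }[\sigma_0,\delta+1],$$
with $M$ independent of $T$. Equivalently, $(1/Z_T)'\le M$. So for $\sigma_0\le\sigma'<\delta<\sigma\le\delta+1$,
$$\frac1{Z_T(\sigma)}\le\frac1{Z_T(\sigma')}+M(\sigma-\sigma').$$
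Let $T\to\infty$, so that $Z_T(\sigma')\to\infty$, and then let $\sigma'\uparrow\delta$. We obtain
$$Z(\sigma)\ge\frac1{M(\sigma-\delta)}.\tag{14}$$

In particular, $Z(\sigma)\to\infty$ as $\sigma\downarrow\delta$. So the measure $\mu$ of §6 is carried by $\Lambda$ and defines a conformal density. If its Sullivan measure were infinite, Proposition 5 would give $N(t)=o(e^{\delta t})$. Then
$$Z(\sigma)=\sigma\int_0^\infty N(t)e^{-\sigma t}\,dt=o\Big(\frac1{\sigma-\delta}\Big),$$
contradicting (14). ∎

**Proof of (iv)(b).** We know that $\mathcal M_t\to m_\Gamma/\|m_\Gamma\|$ on $C_c$. If the measures $\mathcal M_t$ are tight, this convergence holds on $C_b$, and (12) finishes the proof.

Put $\rho=C(0)$ and $C=C(\rho)$. For $p\in\mathcal P$, consider the positively oriented segments $[x,y]$ of axes such that $x\in B(o,C)$, $y\in B(po,C)$, and $d(x,y)$ is at most the least period of the axis. Let $E_p\subset S\Omega$ consist of the vectors along these segments. It is a relatively compact Borel set.

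The images $\hat E_p$ in $S\Omega/\Gamma$ cover all closed geodesics. Indeed, Lemma 7 applied to the endpoints of an axis shows that the axis meets $\Gamma B(o,\rho)$. The axis is therefore a union of segments, each one period long, with endpoints in $\Gamma B(o,\rho)$. Now apply Lemma 7 to these segments.

An axis meets $E_p$ in length at most $|p|+2C$. If the axis of $\gamma$ meets $E_p$ and $\ell(\gamma)\le t$, then $y\in[x,\gamma x]$, so
$$|p^{-1}\gamma|\le d(y,\gamma x)+2C=\ell(\gamma)-d(x,y)+2C\le t-|p|+4C.$$
The expression for $\mathcal M_t(\bar f)$ as the left side of (11) holds for every Borel $f\ge0$. Taking $f=\mathbf 1_{E_p}$ and using Proposition 3 gives
$$\mathcal M_t(\hat E_p)\le\delta e^{-\delta t}(|p|+2C)\,N(t-|p|+4C)\le C'(1+|p|)e^{-\delta|p|},$$
with $C'$ independent of $t$ and $p$. By Lemma 8, the right side is summable over $\mathcal P$. So the measures $\mathcal M_t$ are tight. ∎
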